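\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ep{\varepsilon}

\begin{document}

\title{Isothermal fluid spheres in $f(R,T)$ gravity with an arbitrary analytic Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static spheres with density $\rho=B/r^2$ and pressure $p=\gamma\rho$, $0<\gamma<1$, in $f(R,T)$ gravity. Earlier work treated the linear Lagrangian $R+2\chi T$. We allow any analytic $f=R+2\chi T+\cdots$ with $\chi\neq-2\pi,-4\pi$, and require only that the fluid be isothermal at large radii, with $R\to0$. The spatial potential is shown to approach a constant that is independent of the nonlinear terms. For $\chi\neq0$, infinitely many values of $\gamma$ occur if and only if $f$ is linear. For $\chi=0$, more than two values occur if and only if $f=R+(R+8\pi T)^2H(R,T)$. In particular, Starobinsky gravity admits only $\gamma=1/3$. For the theories $R+h(T)$ with $\chi>-2\pi$ the classification is complete. It yields a discrete sequence of new isothermal models with nonconstant spatial potential. The known solution of the linear theory is also completed and corrected.
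\end{abstract}

\maketitle

\section{Introduction}

The discovery that the cosmic expansion is accelerating \cite{perl} has prompted many changes to the Einstein--Hilbert action. In $f(R)$ gravity, of which the Starobinsky model \cite{staro} is the best known example, the Ricci scalar enters nonlinearly and the field equations are of fourth order. Lovelock gravity retains second order equations but departs from general relativity only in higher dimensions. Harko {\it et al} \cite{harko} let the Lagrangian depend also on the trace $T$ of the energy--momentum tensor. With a free function of two variables available, it is natural to ask which choices preserve the basic matter distributions of the standard theory.

The isothermal sphere,
\be
\rho=\frac{B}{r^2},\qquad p=\gamma\rho,\qquad B>0,\quad 0<\gamma<1, \label{iso}
\ee
is a demanding test, because prescribing both $\rho$ and $p$ overdetermines the field equations. Einstein gravity nevertheless has such a solution for every $\gamma$. It goes back to Tolman \cite{tolman} and to Misner and Zapolsky \cite{mz}, and Saslaw {\it et al} \cite{saslaw} proposed it as a cosmological model. Dadhich {\it et al} \cite{dhm} showed that the corresponding property selects the pure Lovelock theories from the Lovelock family and is accompanied by a constant spatial potential. Their result suggests the question that we pursue. Isothermal fluids have also been examined in trace-free \cite{tracefree}, Rastall \cite{rastall} and $f(G,B)$ \cite{fgb} gravity, and in the Newtonian limit of $f(R)$ gravity \cite{capo}.

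The closest work is that of Hansraj \cite{hansraj}, who took $f=R+2\chi T$ and obtained one model, with $\gamma$ fixed by $\chi$. The later exact stellar solutions of Batool {\it et al} \cite{batool} concern the same Lagrangian. For a perfect fluid this linear theory is Einstein gravity with a redefined source \cite{fisher,boehmer}. We know of no corresponding analysis of (\ref{iso}) for general $f$, where that reduction is unavailable.

Here we treat all analytic $f=R+2\chi T+\cdots$, apart from two degenerate values of $\chi$. We prove that exactly two families admit (\ref{iso}) at large radii, with decaying $R$, for infinitely many $\gamma$. They are
\be
f=R+2\chi T\qquad\mbox{and}\qquad f=R+(R+8\pi T)^2H(R,T),
\ee
with $H$ analytic. We also bound the number of values of $\gamma$ in the remaining theories and construct new models at some of these isolated values.

After setting up the field equations we solve the linear theory completely. We then show that in any theory the metric approaches that of the linear one, and extract a consistency condition from the corrections. This condition is analyzed for $\chi\neq0$ and for $\chi=0$ in turn. The new models are constructed last.

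\section{Outline of $f(R,T)$ theory}

The action is $\int(f/16\pi+\mathcal L_m)\sqrt{-g}\,d^4x$. The source is a perfect fluid, $T_{\mu\nu}=(\rho+p)V_\mu V_\nu-pg_{\mu\nu}$, so that $T=\rho-3p$. With the prescription $\mathcal L_m=-p$ of \cite{harko,hansraj} the field equations are
\be
f_RR_{\mu\nu}-\tfrac12fg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f_R
=(8\pi+f_T)(\rho+p)V_\mu V_\nu-8\pi pg_{\mu\nu}. \label{fe}
\ee
The signature is $(+---)$, and $R=-8\pi T$ in Einstein gravity. Other treatments of the fluid variation give different equations \cite{boehmer}; all our statements refer to (\ref{fe}). By the Bianchi and Ricci identities, the divergence of its left side is $-\frac12f_T\nabla_\nu T$.

From Sec.~\ref{asy} onward, $f$ is smooth near $R=T=0$ and
\be
f=R+2\chi T+O(R^2+T^2),\qquad \chi\neq-2\pi,\,-4\pi. \label{class}
\ee
The omitted couplings are those for which $\rho$ and $p$ cannot be recovered from the metric in the linear theory.

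A smooth static spherical solution that obeys (\ref{iso}) on some range $r>r_0$ and has $R\to0$ as $r\to\infty$ will be called an {\it isothermal halo}. Nothing is assumed about its interior. We write $\Gamma_f$ for the set of $\gamma\in(0,1)$ for which a halo exists.

\section{Field equations}

Consider the line element
\be
ds^2=e^{\nu(r)}dt^2-e^{\lambda(r)}dr^2-r^2d\Omega^2 .
\ee
A dot denotes $d/d\tau$, where $\tau=\ln r$. We put
\begin{gather}
Z=e^{-\lambda},\qquad u=1-\tfrac12\dot\nu,\qquad \Phi=f_R,\qquad N=(8\pi+f_T)(1+\gamma)B,\nonumber\\
\xi=r^2R,\qquad \ep=r^{-2},\qquad j=\frac{1-\gamma}{1+\gamma}\in(0,1).
\end{gather}
In an orthonormal frame, adding the $00$ component of (\ref{fe}) to the $11$ and $22$ components respectively removes the terms proportional to $g_{\mu\nu}$ and gives
\begin{align}
N&=\Phi\left[2(1-u)Z-\dot Z\right]-Z\ddot\Phi-\tfrac12\dot Z\dot\Phi+(2-u)Z\dot\Phi, \label{e1}\\
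N&=\Phi\left[1-Z(\dot u+2u-u^2)-\tfrac12u\dot Z\right]-uZ\dot\Phi. \label{e2}
\end{align}
The Ricci scalar is given by
\be
\xi=-2+2Z(3-3u+u^2-\dot u)+(3-u)\dot Z. \label{xi}
\ee
The divergence of (\ref{fe}) reads $(8\pi+f_T)(\rho+p)\dot\nu+16\pi\dot p=f_T\dot T$. Since $\dot p=-2p$ and $\dot T=-2T$, it reduces to the algebraic relation
\be
(8\pi+f_T)(2j-u)=8\pi j. \label{e3}
\ee

Conversely, suppose that (\ref{e1}), (\ref{e2}) and (\ref{e3}) hold. Then the two sides of (\ref{fe}) differ by a divergence-free multiple of $g_{\mu\nu}$, hence by a constant multiple. This constant vanishes if all the terms of (\ref{fe}) decay as $r\to\infty$.

\section{Isothermal solutions of the linear theory}

Let $f=R+2\chi T$. Equation (\ref{e3}) has no solution for $\chi=-4\pi$. Otherwise $u$ and $N$ take the constant values
\be
w=\frac{4\pi+2\chi}{4\pi+\chi}\,j,\qquad N_0=(8\pi+2\chi)(1+\gamma)B. \label{w}
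\ee
Equations (\ref{e1}) and (\ref{e2}) become
\be
\dot Z=2(1-w)Z-N_0,\qquad w(3-2w)Z=1-\left(1-\tfrac12w\right)N_0 .
\ee
For $w\neq0,\frac32$ the second equation makes $Z$ a constant $Z_0$, and we obtain
\be
Z_0=\frac1{2-w^2},\quad N_0=2(1-w)Z_0,\quad e^\nu\propto r^{2(1-w)},\quad
B=\frac{1-w}{(4\pi+\chi)(1+\gamma)(2-w^2)}. \label{lin}
\ee
For $w=0$ we find $N_0=1$ and $Z=\frac12+Kr^2$. The $00$ component of (\ref{fe}) forces $K=0$, so (\ref{lin}) holds again. The conditions $Z_0>0$ and $B>0$ restrict $\gamma$ to
\be
I_\chi=\left\{\gamma\in(0,1):\ w^2<2,\ (4\pi+\chi)(1-w)>0\right\}.
\ee
This open interval is never empty. For $\chi>-4\pi$ it contains all $\gamma$ close to $1$. For $\chi<-4\pi$ we have $w/j>2$, so every $w\in(1,\sqrt2)$ occurs. The metric (\ref{lin}) has the form found in \cite{tolman,saslaw}, as the equivalence with Einstein gravity leads one to expect.

The remaining case $w=\frac32$ gives $N_0=4$ and
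\be
Z=\frac Kr-4,\qquad e^\nu\propto\frac1r,\qquad \gamma=\frac{\chi-4\pi}{7\chi+20\pi}. \label{second}
\ee
This is the branch reported in \cite{hansraj}. It has the required signature only for $r<K/4$, and $B>0$ with $0<\gamma<1$ requires $\chi>4\pi$. On the window $-4\pi<\chi<-20\pi/7$ quoted in \cite{hansraj} one has $\gamma>1$.

\medskip\noindent{\bf Result 1.} {\it The solutions (\ref{lin}) and (\ref{second}) exhaust the isothermal fluids of the linear theory. Only (\ref{lin}) extends to infinity, and it exists for all $\gamma\in I_\chi$.}\medskip

At $\chi=0$ we have $I_0=(0,1)$ and $e^\lambda=1+4\gamma/(1+\gamma)^2$. This is the model of Saslaw {\it et al}, which is causal and has positive density. The objection raised against it in \cite{hansraj} applies only to the branch (\ref{second}).

\section{Asymptotically constant gravitational potential}\label{asy}

Now let $f$ be any function of the form (\ref{class}) and consider a halo. Since $R,T\to0$, we have $\Phi\to1$, $u\to w\neq0$ and $N\to N_0\neq0$, with $w$ and $N_0$ as in (\ref{w}). No rate of decay has been assumed, and nothing is yet known about $Z$ or about derivatives. We obtain this information from three elementary facts, in which all limits refer to $\tau\to\infty$.

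\smallskip
(A) {\it Let $\dot v=av+b$, where $a\to a_0\in\mathbb R$, $b\to b_0\in[-\infty,\infty]$ and $(a_0,b_0)\neq(0,0)$. Then $v$ has a limit in $[-\infty,\infty]$. A finite limit $c$ obeys $a_0c+b_0=0$. The limit is finite if $a_0<0$ and $b_0$ is finite.}

Indeed, every level $c$ with $a_0c+b_0\neq0$ is eventually crossed in one direction only, so the upper and lower limits agree. If $v\to c$ then $\dot v\to a_0c+b_0$, which must vanish. In the last case, $|v|\to\infty$ would give $v\dot v<0$ for large $\tau$, which is absurd.

\smallskip
(B) {\it Let $v=c+o(1)+b\dot v$, where $b=O(\ep)$ and $\ep v\to0$. Then $v\to c$.}

The mean value theorem provides $\tau_i\in(i,i+1)$ at which $\ep\dot v\to0$, so $v(\tau_i)\to c$. The extreme values of $v$ on $[\tau_i,\tau_{i+1}]$ are taken at the end points or at zeros of $\dot v$. At either kind of point $v=c+o(1)$.

\smallskip
(C) {\it Let $z\in\mathbb R^2$ and a scalar $\eta\to0$ satisfy
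\[
\dot z=(J+o(1))z+b+o(1),\qquad \dot\eta=(\ell+o(1))z+c+o(1),
\]
with $J,\ell,b,c$ constant. If the rows $\ell$ and $\ell J$ are independent, then $z$ converges.}

Take any $\tau_i\to\infty$ and put $\delta_i=1/(1+|z(\tau_i)|)$. By Gronwall's inequality the functions $\delta_iz(\tau_i+\cdot)$ and their derivatives are uniformly bounded on $[0,1]$. Along a subsequence these functions converge uniformly to some $z_*$, and $\delta_i\to\delta$. Passing to the limit in the integrated equations gives
\[
\dot z_*=Jz_*+\delta b,\qquad \ell z_*=-\delta c,\qquad |z_*(0)|=1-\delta .
\]
Differentiating the second relation gives $\ell Jz_*=-\delta\ell b$. Hence $z_*=\delta z_\infty$, where $z_\infty$ is the unique solution of $\ell z=-c$, $\ell Jz=-\ell b$. The third relation excludes $\delta=0$, so $z(\tau_i)\to z_\infty$ along the subsequence. Since the original sequence was arbitrary, $z\to z_\infty$.

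\subsection{The limit of the metric}

In the variables $X=\sqrt Z(\dot\Phi+2\Phi)$ and $Y=\sqrt Z\,\Phi u$, Eqs.~(\ref{e1}) and (\ref{e2}) take a form that is free of $\dot u$:
\begin{align}
\dot X&=(4-u)X-\frac{6Y}u-\frac{N\Phi u}Y, \label{X}\\
\dot Y&=-(2-u)Y+\frac{(\Phi-N)\Phi u}Y, \label{Y}\\
\dot\Phi&=\Phi\left(\frac{uX}Y-2\right). \label{P}
\end{align}
In particular, $U=Y^2$ obeys the linear equation
\be
\dot U=-2(2-u)U+2\Phi u(\Phi-N). \label{U}
\ee
Because $\Phi$ converges, the only limit that $\dot\Phi$ can have in $[-\infty,\infty]$ is zero.

Suppose first that $w\geq2$. By (\ref{w}) this requires $\chi<-4\pi$, so $N_0<0$. Then (A) applied to (\ref{U}) gives $U\to\infty$. The ratio $q=X/Y$ therefore satisfies $\dot q=(6-2w+o(1))q-6/w+o(1)$ and has a limit by (A). By (\ref{P}) the limit is $2/w$. This forces $w=\frac32$, a contradiction.

Hence $w<2$, and (A) gives
\be
Z\to Z_0=\frac{1-N_0}{w(2-w)}\geq0. \label{Zlim}
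\ee
If $Z_0=0$ then $N_0=1$ and the last term of (\ref{X}), which is $-N/\sqrt Z$, tends to $-\infty$. Then $|X|\to\infty$ by (A), and so $|\dot\Phi|\to\infty$, which is impossible. Thus $Z_0>0$. Now $X$ has a limit by (A), and by (\ref{P}) it equals $2\sqrt{Z_0}$. Substitution in (\ref{X}) gives $N_0=2(1-w)Z_0$. Together with (\ref{Zlim}), this reproduces the constants (\ref{lin}).

To treat the curvature we eliminate $\dot Z$ from (\ref{xi}) by means of (\ref{e2}):
\[
\xi=-2+2(2u-3)Z+\frac{2(3-u)}u\left(1-\frac N\Phi\right)-6Z\frac{\dot u}u-2(3-u)Z\frac{\dot\Phi}\Phi .
\]
Here $\Phi$, $N$ and $u$ are smooth functions of $(R,T)$, while $\dot T=-2T$ and $\dot R=\ep\dot\xi-2R$. Consequently
\be
\xi=\alpha(R,T,Z)+\ep\,\beta(R,T,Z)\,\dot\xi \label{xieq}
\ee
with $\alpha$ and $\beta$ smooth. Since $\ep\xi=R\to0$, (B) shows that $\xi$ tends to $\xi_0=\alpha(0,0,Z_0)=N_0(1-2w)$.

\subsection{Expansion to all orders}

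Say that a function is of {\it class $n$} if it equals a polynomial in $\ep$ plus $o(\ep^n)$. Smooth functions of such functions are again of class $n$. If $v$ and $\dot v$ are both of class $n$, integration from infinity shows that the expansion of $\dot v$ is the derivative of that of $v$.

Assume that $X$, $Y$ and $\xi$ are of class $n-1$ and that the expansions satisfy (\ref{xieq}) through order $n-1$. We have just proved this for $n=1$. Then $R=\ep\xi$ is of class $n$, and so are $\Phi$, $u$ and $N$.

Let $\ep^nz$ be the remainder of $(X,Y)$ after its terms of order less than $n$ are removed. Let $\ep^n\eta$ be the remainder of $\Phi$ after its terms of order at most $n$ are removed, so that $\eta\to0$. Insert these in (\ref{X})--(\ref{P}). The terms of order less than $n$ cancel, by the remark on derivatives. What remains is a system of the type (C), in which
\[
J=\begin{pmatrix}4-w+2n&-(4+2w)/w\\0&2w-4+2n\end{pmatrix}
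\]
and $\ell$ is a nonzero multiple of $(w,-2)$. The rows $(w,-2)$ and $(w,-2)J$ have determinant $4w(3-2w)$. This is nonzero because $0<|w|<\sqrt2$. Thus $z$ converges, and $X$, $Y$, $Z$, $\alpha$ and $\beta$ are of class $n$.

Next let $\ep^nv$ be the remainder of $\xi$ after its terms of order less than $n$ are removed, so that $\ep v\to0$. By the induction hypothesis, (\ref{xieq}) becomes
\[
(1+2n\ep\beta)v=\xi_n+o(1)+\ep\beta\dot v
\]
for a constant $\xi_n$. Then $v\to\xi_n$ by (B), which completes the induction.

\medskip\noindent{\bf Result 2.} {\it For every smooth $f$ of the form (\ref{class}), $\Gamma_f\subseteq I_\chi$. In any halo, $B$ has the value (\ref{lin}) and $e^\lambda\to2-w^2$. The functions $Z,u,\Phi,N,\xi$ have asymptotic series in $1/r^2$, and these satisfy (\ref{e1})--(\ref{e3}) term by term.}\medskip

The condition $R\to0$ can often be weakened. Suppose that $f$ is smooth near the whole axis $T=0$, with $f_R>0$ and $f_T>-4\pi$ there, and that $R$ is merely bounded. At large $r$, $u$ then stays in a compact part of $(0,2)$, so (\ref{U}) bounds $Z$. Equation (\ref{xieq}) gives $R=O(\ep)+O(\ep)\dot R$, and $R\to0$ by (B).

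\section{The consistency condition}

From now on $f$ is analytic at the origin. Introduce
\be
\theta=\frac{2\pi}{2\pi+\chi},\qquad S=(8\pi+2\chi)T .
\ee
Then $\theta\neq0,-1$ and $2j=(1+\theta)w$. Also $S=\sigma\ep$, where
\be
(\xi_0,\sigma)=N_0\big(1-2w,\ (1+\theta)w-1\big). \label{ray}
\ee
Write the series of Result 2, with sums over $n\geq1$, as
\begin{gather*}
\Phi=1+\sum\phi_n\ep^n,\qquad N=N_0\Big(1+\sum\psi_n\ep^n\Big),\\
Z=Z_0\Big(1+2\sum\zeta_n\ep^n\Big),\qquad \xi=\xi_0+\sum\xi_n\ep^n .
\end{gather*}
Equation (\ref{e3}) gives $u=w+\theta w(1-N_0/N)$. We take (\ref{e2}), the difference of (\ref{e1}) and (\ref{e2}), and (\ref{xi}), and divide each by $Z_0$. The coefficients of $\ep^n$ are
\begin{gather}
[1+(n-1)w]\phi_n+w(n-2+w)\zeta_n+[\theta w(n-1+w)-1+w]\psi_n\simeq0, \label{c1}\\
M_n\zeta_n\simeq2n(n+1)\phi_n+\theta w(n+w)\psi_n, \label{c2}\\
\xi_n/Z_0\simeq4[3-3w+w^2-n(3-w)]\zeta_n+2\theta w(2n-3+2w)\psi_n, \label{c3}
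\end{gather}
where $M_n=n(2-w)+2-w^2$ is positive for $w^2<2$. The sign $\simeq$ indicates the omission of products of two or more of the $\phi_i,\psi_i,\zeta_i$ whose indices add up to $n$. The coefficients of these products are polynomials in $w$.

Eliminating $\zeta_n$ between (\ref{c1}) and (\ref{c2}) gives
\be
C_n\,(n\phi_n+\theta\psi_n)+D_n\,(\phi_n-\psi_n)\simeq0, \label{master}
\ee
where
\be
C_n=wP_n,\qquad P_n=2(n^2-1)+(n+2)w-w^2,\qquad D_n=(1-w)M_n .
\ee
On $0<w<1$, $C_n$ is positive and increasing while $D_n$ is positive and decreasing. Hence $C_n/D_n$ increases strictly from $0$ to $\infty$ on this interval.

Suppose that $f$ is not linear. Let its first nonlinear term be the homogeneous polynomial $L(R,S)$, of degree $m=k+1\geq2$. Then $\phi_n=\psi_n=0$ for $1\leq n<k$, and (\ref{c2}) and (\ref{c3}) give $\zeta_n=\xi_n=0$ for these $n$. Moreover $\phi_k$ and $\psi_k$ are the values of $L_R$ and $L_S$ at the point (\ref{ray}). After division by $N_0^k$, Eq.~(\ref{master}) with $n=k$ becomes
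\be
W(w)\equiv C_k\,(kL_R+\theta L_S)+D_k\,(L_R-L_S)=0, \label{W}
\ee
with the derivatives evaluated at $(1-2w,(1+\theta)w-1)$. The polynomial $W$ has degree at most $m+2$, and distinct $\gamma$ give distinct $w$. So $\Gamma_f$ has at most $m+2$ elements unless $W$ vanishes identically.

\section{Equations of state for nonzero coupling}

Let $\chi\neq0$, so that $\theta\neq1$. We first determine when $W$ vanishes identically. The points $(1-2w,(1+\theta)w-1)$ fill a line that misses the origin. Therefore $Q(w)=L(1-2w,(1+\theta)w-1)$ is a nonzero polynomial of degree at most $m$, and it determines $L$. The chain rule and Euler's identity give
\[
L_R-L_S=mQ-wQ',\qquad (\theta-1)L_S=Q'+2(mQ-wQ').
\]
With $\kappa=(k+\theta)/(\theta-1)$ it follows that
\be
W=\Delta\,(mQ-wQ')+m\kappa P_kQ,\qquad \Delta=kC_k+D_k+\kappa(2w-1)P_k . \label{ode}
\ee
The polynomial $\Delta$ is a cubic with leading coefficient $m(1+\theta)/(1-\theta)\neq0$. Assume that $W\equiv0$.

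Suppose that $\kappa>0$, and scale $Q$ so that its lowest term is $w^l$, where $l\leq m$. The coefficient of $w^l$ in (\ref{ode}) is $2m(m-l)+2(k^2-1)\kappa l$. Both terms are nonnegative, so $l=m$ and $Q=w^m$. But then $W=m\kappa P_kw^m\not\equiv0$.

Suppose that $\kappa<0$. Since $P_k(1)=2k^2+k-1$ and $P_k(2-k)=4k-2$ are positive, $P_k$ has real roots $w_-\leq0<w_+$, with $1$ and $2-k$ strictly between them. The identity $M_k=P_k-2m(w+k-2)$ gives
\[
\Delta(w_\pm)=2m(w_\pm-1)(w_\pm+k-2)>0 .
\]
A cubic is negative near one end of the real line. Moving outward from $[w_-,w_+]$ toward that end, we meet a first zero $w_*\neq0$ of $\Delta$. On the way $\Delta>0$ and $P_k<0$. The nonzero solution $Q$ of the linear equation $W=0$ has no zeros there, and
\[
\frac{d\ln|Q/w^m|}{d\ln|w|}=\frac{m\kappa P_k}{\Delta}>0 .
\]
The right side is not integrable at $w_*$. So $|Q|\to\infty$ as $w\to w_*$, which is impossible for a polynomial.

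There remains $\kappa=0$, for which $mQ=wQ'$. This means that
\be
\theta=-k,\qquad L=c\,(R+S)^m,\qquad c\neq0,\quad k\geq2 .
\ee
Here $W$ does vanish identically, and we proceed to order $2k$. We have $\xi_0+\sigma=-mN_0w$, so (\ref{c2}) and (\ref{c3}) give
\[
\phi_k=\psi_k=cm(-mN_0w)^k,\qquad \zeta_k=k\phi_k,\qquad \xi_k=-6kZ_0(2k-2+w)\phi_k .
\]
Because $\xi=\xi_0+\xi_k\ep^k+\cdots$, each of $\phi_{2k}$ and $\psi_{2k}$ receives exactly two contributions. The term of degree $2k+1$ in $f$ contributes $N_0^{2k}$ times a polynomial in $w$. The term $L$ contributes, to both coefficients, the amount
\[
E=\frac{k\phi_k\xi_k}{\xi_0+\sigma}=\frac{3k^2(2k-2+w)}{m\,w(1-w)}\,\phi_k^2 .
\]
The products omitted from (\ref{master}) at $n=2k$ involve only the index $k$, so they too equal $N_0^{2k}$ times a polynomial in $w$. Thus (\ref{master}) equates $kC_{2k}E/N_0^{2k}$ to a polynomial. This rational function has a pole at $w=1$, since $C_{2k}(1)\neq0$. The equation therefore has only finitely many roots.

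\medskip\noindent{\bf Result 3.} {\it Let $f$ be analytic and of the form (\ref{class}), with $\chi\neq0$. Then $\Gamma_f$ is infinite if and only if $f=R+2\chi T$. If the first nonlinear term has degree $m$ and $\chi\neq-2\pi m/(m-1)$, then $\Gamma_f$ has at most $m+2$ elements, all of them given by roots of (\ref{W}).}\medskip

Any such bound must grow linearly with $m$. Choose distinct $\gamma_1,\dots,\gamma_d\in I_\chi$, with corresponding values $w_i$, and set
\[
f=R+2\chi T+\prod_{i=1}^d\Big\{[(1+\theta)w_i-1]R-(1-2w_i)S\Big\}^2 .
\]
By (\ref{ray}), $f$, $f_R$ and $f_T$ agree with their linear counterparts along each of the $d$ solutions (\ref{lin}). All of these solutions therefore survive, while $m=2d$.

\section{Theories with an Einstein limit}

Now let $\chi=0$. Then $\theta=1$, $w=j\in(0,1)$ and $S=8\pi T$. All the points (\ref{ray}) lie on the single line $R+S=0$, so only the behavior of $f$ near this line matters. The Einstein solution with $\gamma=\frac13$ has $R=T=0$ and solves every such theory.

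If $f_R-1$ and $f_T$ both vanish on the line, then so does $f-R$, and
\be
f=R+(R+8\pi T)^2H(R,T) \label{square}
\ee
with $H$ analytic. As is familiar for terms quadratic in a field equation, the addition and its first derivatives vanish on Einstein solutions. These therefore still satisfy (\ref{fe}), and $\Gamma_f=(0,1)$.

Otherwise there are an integer $k\geq1$, now defined by the order of vanishing on the line, and a pair $(a,b)\neq(0,0)$ such that
\[
\Big(f_R-1,\ \frac{f_T}{8\pi}\Big)=(a,b)S^k+O(S^{k+1})+O(R+S).
\]
In a halo $R+S=\ep(\xi-\xi_0)$. If all coefficients with positive index below $n$ vanish, then $R+S=O(\ep^{n+1})$. For $n<k$ this gives $\phi_n=\psi_n=0$, and then $\zeta_n=\xi_n=0$ by (\ref{c2}) and (\ref{c3}). By induction we reach $(\phi_k,\psi_k)=(a,b)\sigma^k$. If $\gamma\neq\frac13$ then $\sigma\neq0$, and (\ref{master}) becomes
\be
(ka+b)\,C_k+(a-b)\,D_k=0. \label{ab}
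\ee
The two constants are not both zero and $C_k/D_k$ is strictly increasing, so there is at most one root in $(0,1)$.

\medskip\noindent{\bf Result 4.} {\it Let $f$ be analytic and of the form (\ref{class}), with $\chi=0$. Either $f$ has the form (\ref{square}) and $\Gamma_f=(0,1)$, or $\Gamma_f$ consists of $\frac13$ and at most one further value.}\medskip

For a nonlinear $f(R)$ theory, such as the Starobinsky model, $b=0$ and (\ref{ab}) has no root in $(0,1)$. The same holds for $f=R+cRT$ with $c\neq0$, where $k=1$ and $b=-a$. In these theories radiation is the only isothermal fluid that extends to infinity with decaying $R$. The next section shows that a second value can occur in other theories, so the bound is sharp.

\section{Separable Lagrangians and new models}

We now take $\chi>-2\pi$, the range connected to general relativity. Then $\theta>0$, and every halo has $0<w<1$.

First let $f=F(R)+2\chi T$ with $F$ nonlinear. Equation (\ref{W}) reads $(kC_k+D_k)(1-2w)^k=0$, so $w=\frac12$. For this value the solution (\ref{lin}) has $R=0$ and does satisfy (\ref{fe}). Hence $\Gamma_f$ consists of the single value
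\be
\gamma=\frac{4\pi+3\chi}{12\pi+5\chi}
\ee
when $\chi>-4\pi/3$, and is empty when $-2\pi<\chi\leq-4\pi/3$.

Next consider the second order theories
\be
f=R+h(T),\qquad h=2\chi T+cT^{k+1}+O(T^{k+2}),\qquad c\neq0,\quad k\geq1. \label{h}
\ee
The solution (\ref{lin}) with $\gamma=\frac13$ has $T=0$ and always survives. For other $\gamma$, Eq.~(\ref{W}) reduces to
\be
\theta\,C_k(w)=D_k(w). \label{res}
\ee
This has exactly one root $w_k\in(0,1)$, which corresponds to
\be
\gamma_k=\frac{2-(1+\theta)w_k}{2+(1+\theta)w_k}.
\ee
For $k\geq2$ the bounds $C_k\geq2(k^2-1)w$ and $D_k\leq2(k+1)$ give $\theta w_k\leq1/(k-1)$. So $\gamma_k\in(0,1)$ for all $k\geq2$, and $\gamma_k\to1$ as $k\to\infty$.

We now show that these values are attained. Take $\gamma=\gamma_k\in(0,1)$ with $\gamma_k\neq\frac13$, and fix $B$ by (\ref{lin}), as Result 2 requires. Since $\Phi=1$, Eqs.~(\ref{e1}), (\ref{e2}) and (\ref{e3}) form a planar system that does not involve $h$:
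\be
\dot Z=2(1-u)Z-N,\quad Z\dot u=1-\left(1-\tfrac12u\right)N-u(3-2u)Z,\quad
N=N_0\frac{2j-w}{2j-u}. \label{plane}
\ee
Its linearization at the equilibrium $(Z_0,w)$ is given by (\ref{c1}) and (\ref{c2}) with $\phi_n=0$. Thus $-2n$ is an eigenvalue exactly when $\theta C_n=D_n$, where $n$ need no longer be an integer. The expression $\theta C_n-D_n$ is quadratic in $n$. Its leading coefficient is $2\theta w>0$ and its constant term is
\[
-\theta w(2-2w+w^2)-(1-w)(2-w^2)<0 .
\]
The equilibrium is therefore a saddle, with stable eigenvalue $-2k$. By (\ref{c2}), the components $\zeta_k$ and $\psi_k$ of the stable eigenvector are nonzero and have the same sign.

The stable manifold of an analytic planar saddle is analytic, and an analytic vector field on a line is analytically linearizable at a simple zero \cite{iy}. Hence the solutions of (\ref{plane}) that tend to the equilibrium are given, at large $r$, by a fixed analytic function of $\psi_k\ep^k$, with $\psi_k$ a free real constant. Each determines an analytic function $h$ through
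\be
8\pi+h'(T)=\frac{N}{(1+\gamma)B},\qquad T=(1-3\gamma)B\ep,\qquad h(0)=0. \label{rec}
\ee
For $\psi_k\neq0$ this has the form (\ref{h}), with $(k+1)[(1-3\gamma)B]^kc=(8\pi+2\chi)\psi_k$. All the terms of (\ref{fe}) decay at infinity, so the full field equations hold. Conversely, every halo tends to the equilibrium by Result 2, so every $h$ that admits $\gamma_k$ arises in this way.

\medskip\noindent{\bf Result 5.} {\it For an analytic theory (\ref{h}) with $\chi>-2\pi$, one has $\{\frac13\}\subseteq\Gamma_f\subseteq\{\frac13,\gamma_k\}$. If $\gamma_k\in(0,1)$ and $\gamma_k\neq\frac13$, then for each $c\neq0$ exactly one analytic $h$ with the given $\chi$, $k$ and $c$ admits $\gamma_k$. The spatial potential of the resulting halo is not constant.}\medskip

For $\chi=0$ and $k=1$, Eq.~(\ref{res}) is $2w^3-3w^2-5w+4=0$, and $\gamma_1\approx0.21$. This supplies the second value allowed by Result 4.

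Such a model can fill the whole range $0<r<\infty$. Take $\chi=-16\pi/13$, $k=1$ and $c>0$. Then $\theta=13/5$, $w_1=\frac12$, $\gamma_1=1/19$ and $Z_0=\frac47$, while $N=26/(63-35u)$. Since $\psi_1>0$, the solution lies in the strip $Z>\frac47$, $\frac12<u<\frac32$ at large $r$. On the three edges of the strip, away from the equilibrium, (\ref{plane}) gives
\[
Z\dot u=\tfrac47-Z<0\ \ \left(u=\tfrac12\right),\qquad
Z\dot u=\tfrac8{21}>0\ \ \left(u=\tfrac32\right),\qquad
\dot Z<0\ \ \left(Z=\tfrac47\right).
\]
So the solution cannot leave the strip as $r$ decreases. There $|\dot Z|\leq Z+\frac{52}{21}$, so it exists for all $r>0$. Equation (\ref{rec}) then defines $h$ analytically for all $T\geq0$. Like the Einstein model, this sphere has a density singularity at the center.

\section{Conclusion}

We have examined the isothermal property for general $f(R,T)$. In the linear theory, the unbounded solutions form a one-parameter family with constant spatial potential, and the previously reported model belongs to a separate branch of finite radial extent. Nonlinear terms change neither the amplitude of the density nor the limit of the potential, but they severely restrict the equation of state. Infinitely many values of $\gamma$ survive only for $R+2\chi T$ and for the theories (\ref{square}). Certain nonlinear theories nevertheless have isothermal solutions at isolated values of $\gamma$. These show that a constant spatial potential, which accompanies the unbounded isothermal spheres of Einstein and pure Lovelock gravity, is necessary in $f(R,T)$ gravity only in the limit $r\to\infty$.

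We have not decided whether the bound $m+2$ of Result 3 is attained. Nonlinear theories with $\chi=-2\pi$ or $-4\pi$, Lagrangians that are singular at $R=T=0$, and the dynamical stability of the new models also lie outside this analysis.

\end{document}
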